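\documentclass[12pt,oneside]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\Lip}{\mathrm{Lip}}

\title{Sharp regularity of the conjugacy classes of gap mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A gap mapping is an injective, non-surjective Lorenz mapping of an interval. We prove that for $r\geq 2$ the topological conjugacy class of an infinitely renormalizable $\cC^r$ gap mapping, dissipative or not, is a $\cC^r$ manifold of codimension one, and that it is no smoother. For $1\leq r<2$ this holds among dissipative mappings and fails in general. We also give a finite complete set of invariants for $\cC^k$ conjugacy, valid for every irrational rotation number. For $k\leq r-1$, the $\cC^k$ conjugacy classes are manifolds of finite codimension whose regularity is exactly $\cC^{r-k}$.
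\end{abstract}

\maketitle

\section{Introduction}

Flows whose orbits return repeatedly to a saddle can often be reduced to discontinuous mappings of an interval. The standard examples are the geometric Lorenz flow \cite{GW} and the Cherry flow on the torus \cite{Ch}. The reduction produces a Lorenz mapping, which has two increasing branches. When the images of the branches are separated by an interval, one speaks of a \emph{gap mapping}. Such a mapping has a rotation number, and it is \emph{infinitely renormalizable} when this number is irrational. It is \emph{dissipative} when its derivative is less than one.

This paper is about the way conjugacy classes sit in the space $\cG^r$ of $\cC^r$ gap mappings and in its open subset $\cD^r$ of dissipative mappings; see Section~\ref{sec:space} for the definitions. Clark and Gouveia \cite{CG} proved that the topological class of an infinitely renormalizable mapping in $\cD^4$ is a $\cC^1$ manifold of codimension one. We find the exact regularity of this manifold, remove the dissipativity assumption, and obtain the corresponding result for smooth conjugacy classes. In the following statement, $\cC^0$ conjugacy means topological conjugacy.

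\begin{thmx}\label{thm:A}
Let $r\geq 2$ be a real number, let $k$ be an integer with $0\leq k\leq r-1$, and let $f\in\cG^r$ be infinitely renormalizable. The $\cC^k$ conjugacy class of $f$ is a $\cC^{r-k}$ submanifold of $\cG^r$. Its codimension is $1$ if $k=0$, it is $2$ if $k=1$, and it is $k+2$ if $k\geq 2$. For $s>r-k$, the class is not a $\cC^s$ submanifold near any of its points.
\end{thmx}

In particular, the manifolds of \cite{CG} are of class $\cC^4$. The next theorem covers the remaining values of $r$. It shows that dissipativity can be dropped exactly when $r\geq2$.

\begin{thmx}\label{thm:B}
Let $1\leq r<2$ and let $f\in\cD^r$ be infinitely renormalizable.
\begin{enumerate}
\item The topological class of $f$ in $\cD^r$ is a $\cC^r$ submanifold of codimension one. For $s>r$, it is not a $\cC^s$ submanifold near any of its points.
\item The topological class of $f$ in $\cG^r$ is not a $\cC^1$ submanifold of codimension one.
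\end{enumerate}
\end{thmx}

The cases $k\geq 1$ of Theorem~\ref{thm:A} rest on a smooth classification, which needs no arithmetic condition on the rotation number. In Section~\ref{sec:class} we attach to $f$ its Lyapunov exponent $\chi$, a number $\tau$ which compares the two branches, and numbers $m_j$, $2\leq j\leq r$, which compare the two lateral orbits of the discontinuity.

\begin{thmx}\label{thm:C}
Let $r\geq2$, and let $f,g\in\cG^r$ have the same irrational rotation number.
\begin{enumerate}
\item The mapping $f$ is $\cC^{1+\Lip}$ conjugate to a unique gap mapping with affine branches.
\item The mappings $f$ and $g$ are $\cC^1$ conjugate if and only if they have the same $\chi$.
\item For $0<\gamma<1$, they are $\cC^{1+\gamma}$ conjugate if and only if they have the same $\chi$ and $\tau$.
\item For an integer $2\leq k\leq r$, they are $\cC^k$ conjugate if and only if they have the same $\chi,\tau,m_2,\dots,m_k$.
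\end{enumerate}
\end{thmx}

The work closest to ours is that of Gouveia and Colli \cite{GC} and of Clark and Gouveia \cite{CG}, both in the dissipative setting. In \cite{GC} it is shown that the topological classes of analytic mappings are analytic manifolds, and that conjugacies are H\"older but in general not $\cC^1$. The manifold theorem of \cite{CG} is deduced from a hyperbolic splitting for renormalization. It follows the method which Martens and Palmisano \cite{MP} developed for Fibonacci circle mappings with a flat interval. That method also yields $\cC^1$ manifolds in \cite{MP}, as does the earlier approach of \cite{dFdMP} for unimodal mappings.

Martens, Palmisano and Winckler \cite{MPW} proposed that, when rigidity fails, a topological class should still be divided into rigidity classes of finite codimension. For gap mappings with $r\geq3$ we find a foliation of codimension two by $\cC^{1+\gamma}$ classes, for all combinatorics; see Remark~\ref{rem:fol}. There are related results for interval exchanges without gaps, under conditions on the combinatorics. Cunha and Smania \cite{CS} construct $\cC^1$ conjugacies to piecewise affine circle homeomorphisms, and Cobo \cite{Co} studies the regularity of conjugacies between affine and standard exchanges. Marmi, Moussa and Yoccoz \cite{MMY} show that local smooth conjugacy classes of standard exchanges are $\cC^1$ manifolds of finite codimension. Our $m_j$ are similar in spirit to their invariant built from jets at the singularities.

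We do not use the renormalization operator. The inverse of a gap mapping expands its invariant Cantor set, so this set can be continued to all nearby mappings by the implicit function theorem. This is a classical technique of hyperbolic dynamics \cite{Ir,LMM}. The topological class turns out to be the locus where the continuation of the point $0$ is still the discontinuity. The other invariants are expressed through the continuation, and their differentials are independent because they involve derivatives of different orders. To bound the regularity from above, we place a small perturbation in a gap and slide the Cantor set into it.

Section~\ref{sec:prelim} contains the background on gap mappings, and Section~\ref{sec:class} the proof of Theorem~\ref{thm:C}. In Section~\ref{sec:deriv} we construct the continuation and estimate the derivatives of the invariants. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:man}.

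\section{Preliminaries}\label{sec:prelim}

\subsection{The space of gap mappings}\label{sec:space}
For non-integer $r$, a map is $\cC^r$ if its derivative of order $\lfloor r\rfloor$ is locally H\"older with exponent $r-\lfloor r\rfloor$. Derivatives in Banach spaces are Fr\'echet derivatives, and submanifolds are embedded.

We use the coordinates of \cite{CG}, with branches that are diffeomorphisms up to the endpoints. Let $r\geq1$ and $b\in(0,1)$. Let $u_L\in\cC^r[-1,0]$ and $u_R\in\cC^r[0,1]$ vanish at $0$ and have positive derivatives on these closed intervals. Put
\[
f_L=u_L+b,\qquad f_R=u_R+b-1,\qquad I=[b-1,b].
\]

\begin{definition}
The space $\cG^r$ consists of the triples $(u_L,u_R,b)$ with $f_R(b)<f_L(b-1)$. The associated gap mapping $f:I\setminus\{0\}\to I$ equals $f_L$ to the left of $0$ and $f_R$ to the right of $0$. Its gap is $G=(f_R(b),f_L(b-1))$. The subset $\cD^r$ is defined by $Du_L<1$ and $Du_R<1$.
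\end{definition}

Both spaces are open subsets of a Banach space. We describe a tangent vector $v$ by the increments $v_L,v_R$ of the branches $f_L,f_R$. These are $\cC^r$ functions with $v_L(0)=v_R(0)$, so $v$ is a continuous function on $[-1,1]$. We write $\|v\|_s$ for the larger of the $\cC^s$ norms of $v_L$ and $v_R$.

A \emph{conjugacy} from $f$ to $g$ is an increasing homeomorphism $h:I_f\to I_g$ with $h(0)=0$ and $h\circ f=g\circ h$. For $s\geq1$ it is a $\cC^s$ conjugacy if it is a $\cC^s$ diffeomorphism.

\subsection{The dynamics of gap mappings}
Define $F=f_L$ on $[b-1,0]$ and $F=f_R+1$ on $[0,b)$, and extend by $F(x+1)=F(x)+1$. Since $F$ is increasing, it has a rotation number $\rho=\rho(f)$, and $F^n(x)-x-n\rho$ is bounded uniformly in $x$ and $n$; see \cite{RT}. This number is a conjugacy invariant.

Assume for the rest of this section that $\rho$ is irrational. The inverse of $F$ extends to a continuous non-decreasing map which is constant on $G$. The induced circle map has no periodic points, so it has a non-atomic invariant probability measure. The distribution function of this measure is a semiconjugacy to a rotation. We thus get a continuous non-decreasing surjection $\theta:I\to[0,1]$ with
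\begin{equation}\label{eq:semi}
\theta(0)=1-\rho,\qquad \theta\circ f_L=\theta+\rho\ \text{ on }[b-1,0],\qquad \theta\circ f_R=\theta+\rho-1\ \text{ on }[0,b].
\end{equation}
The measure $\mu=d\theta$ is $f$-invariant.

Write $0_n^\pm=f^n(0^\pm)$ for the lateral orbits of $0$, so that $0_1^-=b$ and $0_1^+=b-1$. By \eqref{eq:semi} they never return to $0$, and $\theta$ takes the value $\{n\rho\}$ on
\[
G_n=f^{n-1}(G)=(0^-_{n+1},0^+_{n+1}),\qquad n\geq1.
\]
The closures of these intervals are disjoint and avoid $0$ and $\partial I$. Up to a finite set, $f^n(I)=I\setminus(G_1\cup\dots\cup G_n)$. We put $K=I\setminus\bigcup_nG_n$.

Again by \eqref{eq:semi}, the point $x_0=0$ has an infinite backward orbit $x_n$, with $f(x_n)=x_{n-1}$ and $\theta(x_n)=\{-(n+1)\rho\}$. The discontinuities of $f^n$ are $x_0,\dots,x_{n-1}$. Notice that the order of the points $x_n$ and $0_n^\pm$ in $I$ depends only on $\rho$.

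\begin{lemma}\label{lem:top}
Suppose that $\bigcup G_n$ is dense in $I$. Then the points $x_n$ accumulate on $0$ from both sides. A gap mapping $g$ is conjugate to $f$ if and only if $\rho(g)=\rho$ and $\bigcup G_n(g)$ is dense in $I_g$. Every conjugacy sends $\mu_f$ to $\mu_g$.
\end{lemma}

\begin{proof}
A fibre of $\theta$ meets at most one $G_n$. By density, the only non-degenerate fibres are the $\overline{G_n}$. In particular $\theta^{-1}(1-\rho)=\{0\}$, and the first claim follows because the values $\theta(x_n)$ are dense.

The conditions on $g$ are clearly necessary. If they hold, choose an increasing homeomorphism $\overline{G(f)}\to\overline{G(g)}$ and spread it to all the $\overline{G_n}$ by the dynamics. Use $\theta_g^{-1}\circ\theta_f$ at the other points. The result is an increasing bijection $h$, and $h\circ f=g\circ h$ on a dense set, hence everywhere. Finally, any conjugacy satisfies $\theta_g\circ h=\theta_f$ on $\bigcup G_n$, and so on $I$.
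\end{proof}

\subsection{Contraction}
We call $f$ \emph{contracting} if there are $C>0$ and $\lambda\in(0,1)$ such that $Df^n\leq C\lambda^n$ on $I$ for all $n$, one-sided derivatives included. Dissipative mappings are contracting. A \emph{denominator} will mean the denominator of a continued fraction convergent of $\rho$.

\begin{lemma}\label{lem:cover}
Let $f$ be contracting and let $q$ be a denominator. Then $K$ is covered by $q$ closed intervals of total length $O(\lambda^q)$, each of $\mu$-measure at least $1/(2q)$. In particular, $\bigcup G_n$ is dense and $K$ is a Cantor set of Lebesgue measure zero.
\end{lemma}

\begin{proof}
Take the components of $I\setminus(G_1\cup\dots\cup G_{q-1})$. Their total length is $\int_IDf^{q-1}$. Their measures are the lengths of the arcs into which the points $n\rho$, $0\leq n<q$, cut the circle. By the best approximation property of convergents, these lengths are at least $1/(2q)$.
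\end{proof}

Results like the next one, for circle mappings with a flat interval, go back to Veerman \cite{Ve}. We include the proof, which is the Denjoy--Koksma argument \cite{He}.

\begin{prop}\label{prop:contr}
Every $f\in\cG^2$ with irrational rotation number is contracting.
\end{prop}

\begin{proof}
Let $V<\infty$ be the total variation of $\log Df$ on $I\setminus\{0\}$, and let $q$ be a denominator. Any $q$ consecutive points of an orbit of the rotation lie within $1/q$ of $q$ equally spaced points. So an open or closed arc of length $t$ contains between $qt-3$ and $qt+3$ of them. If the orbit of $x$ avoids $0$, it follows from \eqref{eq:semi} that
\[
\big|\#\{0\leq i<q: f^i(x)\leq z\}-q\theta(z)\big|\leq3\qquad\text{for all }z\in I.
\]
For two such points $x,y$, summation by parts gives $|\log Df^q(x)-\log Df^q(y)|\leq6V$. Choose $y\in G$ with $Df^q(y)=|G_{q+1}|/|G|$. Since $|G_n|\to0$, we get $\sup Df^q<1$ for large $q$.
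\end{proof}

\section{Smooth classification of gap mappings}\label{sec:class}

In this section $r\geq2$, and all gap mappings have the same irrational rotation number $\rho$. By Proposition~\ref{prop:contr} they are contracting.

\subsection{The nonlinearity operator and the affine model}
Write $N\varphi=D\log D\varphi$ and $\varphi^*w=(w\circ\varphi)D\varphi$. The chain rule reads $N(\psi\circ\varphi)=\varphi^*N\psi+N\varphi$. For $\cC^{1+\Lip}$ diffeomorphisms it holds almost everywhere. Define
\begin{equation}\label{eq:chitau}
\chi(f)=\int\log Df\,d\mu,\qquad
\tau(f)=\log\frac{Df(0^-)}{Df(0^+)}+\sum_{n\geq1}n\int_{G_n}Nf\,dx.
\end{equation}
The series converges because $|G_n|=O(\lambda^n)$.

\begin{prop}\label{prop:affine}
There is a $\cC^{1+\Lip}$ conjugacy $H_f$ from $f$ to a gap mapping with affine branches, whose left and right slopes $\alpha,\beta$ satisfy
\begin{equation}\label{eq:slopes}
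\chi(f)=(1-\rho)\log\alpha+\rho\log\beta,\qquad\tau(f)=\log\alpha-\log\beta.
\end{equation}
A gap mapping with affine branches is determined by $\rho$, $\alpha$ and $\beta$.
\end{prop}

\begin{proof}
The series $\eta=\sum_{n\geq0}(f^n)^*Nf$ converges in $L^\infty(I)$. Let $H=H_f$ be the increasing diffeomorphism with $NH=\eta$, $H(0)=0$ and $|H(I)|=1$. Then $N(H\circ f)=f^*\eta+Nf=NH$, so $H\circ f\circ H^{-1}$ has affine branches. Thus
\[
\log DH\circ f+\log Df-\log DH
\]
equals a constant $\log\alpha$ to the left of $0$ and a constant $\log\beta$ to the right of $0$. Integrating against $\mu$ gives the first identity in \eqref{eq:slopes}. Evaluating at $0^-$ and $0^+$ gives
\[
\log\frac\alpha\beta=\log\frac{Df(0^-)}{Df(0^+)}+\int_I\eta .
\]
This is the second identity, since $\int_I(f^n)^*Nf=\int_{f^n(I)}Nf=\sum_{i>n}\int_{G_i}Nf$.

When the branches are affine, $|G_{n+1}|/|G_n|$ is $\alpha$ if $\{n\rho\}<1-\rho$ and $\beta$ otherwise. Together with $\sum|G_n|=1$, this determines every $|G_n|$. It therefore determines $b$, which is the total length of the $G_n$ lying to the right of $0$.
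\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)--(3)]
If $f$ and $g$ have the same $\chi$ and $\tau$, their affine models coincide, and $H_g^{-1}\circ H_f$ is a $\cC^{1+\Lip}$ conjugacy.

Conversely, let $h$ be a $\cC^{1+\gamma}$ conjugacy between affine models $A$ and $A'$, with slopes $\alpha,\beta$ and $\alpha',\beta'$. Put $u=\log Dh$. On the Cantor set $K$ of $A$, the function $u\circ A-u$ equals $\log(\alpha'/\alpha)$ to the left of $0$ and $\log(\beta'/\beta)$ to the right of $0$. Hence the increment of $u$ across $G_n$ does not depend on $n$, and by continuity it is zero. By Lemma~\ref{lem:cover}, the oscillation of $u$ on $K$ is then $O(q\lambda^{\gamma q})$ for every denominator $q$. So $u$ is constant on $K$, the slopes agree, and $A=A'$. This proves (1) and (3).

If $h$ is a $\cC^1$ conjugacy from $f$ to $g$, then $\log Dg\circ h-\log Df=\log Dh\circ f-\log Dh$. Integrating against $\mu_f$ gives $\chi(g)=\chi(f)$.

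For the converse, let $A$ be the affine model of $f$ and let $\theta$ be its semiconjugacy. For $t\in\mathbb R$ put $h_t(x)=c_t\int_0^xe^{t\theta}$, with $c_t>0$ chosen so that the image has length one. This is a $\cC^1$ diffeomorphism. By \eqref{eq:semi}, the mapping $h_t\circ A\circ h_t^{-1}$ has constant slopes $\alpha e^{t\rho}$ and $\beta e^{t(\rho-1)}$, so its invariants are $\chi(f)$ and $\tau(f)+t$. If $\chi(g)=\chi(f)$, it is the affine model of $g$ when $t=\tau(g)-\tau(f)$. This proves (2).
\end{proof}

Taking $t=-\tau(f)$, we see that $f$ is $\cC^1$ conjugate to a contracted rotation $x\mapsto e^{\chi}x+c \pmod 1$.

\subsection{The invariants of higher order}
Let $\Lambda_n^\pm=Df^n(0^\pm)$. We first need a unit of length at $0$, namely
\begin{equation}\label{eq:kappa}
\kappa(f)=\lim_{n\to\infty}|G_n|/\Lambda^-_{n+1}.
\end{equation}
To see that the limit exists, put $z_n(t)=(1-t)0^-_{n+1}+t\,0^+_{n+1}$ and consider the bounded sequences
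\begin{equation}\label{eq:data}
d_n=\int_0^1Df(z_n(t))\,dt,\quad
e_n=\int_0^1Nf(z_n(t))\,dt,\quad
e_n'=\int_0^1\frac{(1-t)D^2f(z_n(t))}{Df(z_n(0))}\,dt.
\end{equation}
Taylor's formula gives
\begin{equation}\label{eq:prod}
|G_n|=|G|\,d_1\cdots d_{n-1},\qquad\int_{G_n}Nf=|G_n|e_n,\qquad
\kappa=\frac{|G|}{\Lambda_2^-}\prod_{n\geq1}\big(1+|G_n|e_n'\big).
\end{equation}
The factors of the last product are positive, so $0<\kappa<\infty$.

Fix an integer $2\leq k\leq r$. Let $P_n^\pm$ be the $k$-jet at $0^\pm$ of $(f^n-0_n^\pm)/\Lambda_n^\pm$. Then $P^\pm_{n+1}=\varphi_n^\pm\circ P_n^\pm$, where
\begin{equation}\label{eq:phi}
\varphi_n^\pm(x)=x+\sum_{j=2}^k\frac{(\Lambda_n^\pm)^{j-1}D^jf(0_n^\pm)}{j!\,Df(0_n^\pm)}\,x^j.
\end{equation}
The jets tangent to the identity form a group of matrices, through their action on polynomials modulo $x^{k+1}$. Since $\varphi_n^\pm-\mathrm{id}=O(\lambda^n)$, the products $P_n^\pm$ converge to jets $P^\pm$. We define $\psi_\pm=P^\pm/\kappa$ and
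\[
M_f(x)=\psi_+\circ\psi_-^{-1}(x)=x+m_2x^2+\dots+m_kx^k.
\]
The number $m_j$ does not depend on the choice of $k\geq j$. When jets tangent to the identity are composed, their coefficients of $x^j$ add, up to a polynomial in the lower coefficients. Hence
\begin{equation}\label{eq:mj}
m_j=\kappa^{j-1}Q_j+\sum_\pm\sum_{n\geq0}c_{j,n}^\pm D^jf(0_n^\pm),\qquad
c_{j,n}^\pm=\pm\frac{(\kappa\Lambda_n^\pm)^{j-1}}{j!\,Df(0_n^\pm)},
\end{equation}
where $Q_j$ depends only on the sequences $(D^if(0_n^\pm))_{n\geq 0}$ with $1\leq i<j$.

\begin{lemma}\label{lem:natural}
Let $h$ be a $\cC^j$ conjugacy from $f$ to $g$, with $1\leq j\leq k$. Then $\psi^g_\pm\circ h=\psi^f_\pm$ as $j$-jets at $0$.
\end{lemma}

\begin{proof}
We have $\Lambda_n^\pm(g)=\Lambda_n^\pm Dh(0_n^\pm)/Dh(0)$, so \eqref{eq:kappa} gives $\kappa(g)=Dh(0)\kappa(f)$. The identity $g^n\circ h=h\circ f^n$ becomes
\[
P_n^\pm(g)\circ h=Dh(0)\cdot h_n\circ P_n^\pm(f),\qquad
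h_n(x)=\frac{h(0_n^\pm+\Lambda_n^\pm x)-h(0_n^\pm)}{\Lambda_n^\pm Dh(0_n^\pm)}.
\]
The $j$-jet of $h_n$ at $0$ tends to the identity, because $\Lambda_n^\pm\to0$. Pass to the limit and divide by $\kappa(g)$.
\end{proof}

\begin{lemma}\label{lem:series}
Let $m$ be an integer with $0\leq m\leq r-2$, and let $w$ be $\cC^m$ on each of $[b-1,0]$ and $[0,b]$. Put $w_n=\sum_{i<n}(f^i)^*w$. The $m$-jets of $w_n$ at $0^+$ and at $0^-$ converge. If the two limits are equal, then $\lim w_n$ extends to a $\cC^m$ function on $I$.
\end{lemma}

\begin{proof}
We claim that $D^if^n=O(\lambda^n)$ for $1\leq i\leq m+1$. This implies that $(f^n)^*$ has norm $O(\lambda^n)$ on $m$-jets, uniformly over $I$. The claim is true for $m=0$. If it holds for $m$, then $Nf^n=\sum_{i<n}(f^i)^*Nf$ has uniformly bounded $m$-jets, and the identity $D^2f^n=Nf^n\cdot Df^n$ gives it for $m+1$.

Consequently the one-sided $m$-jets of $w_n$ converge uniformly, with error $O(\lambda^n)$. Suppose that the limits at $0^\pm$ agree. Then the jump of the $m$-jet of $w_n$ at $0$ is $O(\lambda^n)$. The other jumps occur at $x_1,\dots,x_{n-1}$. For $i<n$ we have $w_n=w_i+(f^i)^*w_{n-i}$, and neither $w_i$ nor $f^i$ has a singularity at $x_i$. So the jump at $x_i$ is $O(\lambda^i\lambda^{n-i})$, and the total size of the jumps is $O(n\lambda^n)$.

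For $p\leq m$, the function $D^pw_n$ therefore differs from a continuous function by a step function of size $O(n\lambda^n)$. Its limit $w^{(p)}$ thus extends continuously to $I$. For $p<m$, the fundamental theorem of calculus holds for $D^pw_n$ with error $O(n\lambda^n)$, and in the limit it gives $Dw^{(p)}=w^{(p+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(4)]
Necessity follows from part (3) and Lemma~\ref{lem:natural}. Suppose that the invariants agree, and let $h=H_g^{-1}\circ H_f$. This is a $\cC^{1+\Lip}$ conjugacy. We show that if $h$ is $\cC^j$, with $1\leq j<k$, then it is $\cC^{j+1}$.

The function $w=Nf-h^*Ng$ is $\cC^{j-1}$ on each side of $0$. By the chain rule,
\begin{equation}\label{eq:wn}
w_n=Nf^n-h^*Ng^n=Nh-(f^n)^*Nh,
\end{equation}
where the second equality holds almost everywhere. By the first equality, the $(j-1)$-jet of $w_n$ at $0^\pm$ tends to that of $N\psi^f_\pm-h^*N\psi^g_\pm$. Since $N\psi_+-N\psi_-=\psi_-^*NM$, the difference of the two limits is the $(j-1)$-jet of
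\[
(\psi^f_-)^*NM_f-(\psi^g_-\circ h)^*NM_g .
\]
It vanishes, because $M_f$ and $M_g$ agree to order $j+1$, while $\psi^f_-$ and $\psi^g_-\circ h$ agree to order $j$ by Lemma~\ref{lem:natural}. By Lemma~\ref{lem:series}, $\lim w_n$ is $\cC^{j-1}$. By the second equality in \eqref{eq:wn}, this limit is almost everywhere the derivative of the Lipschitz function $\log Dh$. Hence $h$ is $\cC^{j+1}$.
\end{proof}

\section{The derivatives of the invariants}\label{sec:deriv}

Let $r\geq1$. We fix a contracting mapping $f_0\in\cG^r$ with irrational rotation number $\rho$, and denote its topological class by $\cT$. Unless another mapping is indicated, $K$, $G_n$, $\mu$, $x_n$ and $0_n^\pm$ refer to $f_0$. We extend both branches of every mapping to $[-1,1]$ by fixed bounded linear extension operators. For $f$ near $f_0$, the extended branches have positive derivative on fixed neighbourhoods of their original domains.

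\subsection{Continuation of the Cantor set}
We will use the following standard fact; compare \cite{Ir}.

\begin{lemma}\label{lem:comp}
Let $s\geq1$, let $X$ be the space of bounded continuous real functions on a topological space, and let $X_1$ be its open unit ball. The map $(u,y)\mapsto u\circ y$ from $\cC^s[-1,1]\times X_1$ to $X$ is $\cC^s$.
\end{lemma}

\begin{proof}
By Taylor's formula and the uniform continuity of $D^ju$, the derivative of order $j\leq s$ exists. Its value on $(v_1,w_1),\dots,(v_j,w_j)$ is
\[
(D^ju\circ y)\,w_1\cdots w_j+\sum_i(D^{j-1}v_i\circ y)\prod_{l\neq i}w_l .
\]
The $v_i$ are differentiated only $j-1$ times, so the sum is Lipschitz in $y$ for the operator norm. The first term is continuous in $(u,y)$. If $j=\lfloor s\rfloor<s$, it is locally H\"older with exponent $s-j$.
\end{proof}

For $z\in K$, put $\omega(z)=R$ if $z$ lies to the left of $G$, and $\omega(z)=L$ otherwise. Let $\sigma z=(f_0)_{\omega(z)}^{-1}(z)$. Then $\omega$ is locally constant, $\sigma:K\to K$ is continuous, and $\sigma^n(0)=x_n$. Consider the following equation for $y\in\cC^0(K)$:
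\begin{equation}\label{eq:cont}
y(z)=f_{\omega(z)}\big(y(\sigma z)\big),\qquad z\in K.
\end{equation}
For $f=f_0$ it is solved by the inclusion $\iota:K\to\mathbb R$.

\begin{prop}\label{prop:cont}
There are a neighbourhood $W$ of $f_0$ and a $\cC^r$ map $Y:W\to\cC^0(K)$ such that $Y(f)$ is the only solution of \eqref{eq:cont} in a fixed neighbourhood of $\iota$. If $\Phi(f)=Y(f)(0)$, then
\[
\cT\cap W=\{f\in W:\Phi(f)=0\}.
\]
The mappings $f$ in this set are contracting with uniform constants, and for them $Y(f)$ is the restriction to $K$ of a conjugacy from $f_0$ to $f$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:comp}, the right side of \eqref{eq:cont} is a $\cC^r$ function of $(f,y)$. Its derivative in $y$ at $(f_0,\iota)$ is the operator
\[
Tw(z)=D(f_0)_{\omega(z)}(\sigma z)\,w(\sigma z).
\]
An orbit of $\sigma$ visits $0$ at most once, so the weight of $T^n$ at $z$ is a one-sided derivative of $f_0^n$ at $\sigma^nz$. Hence $\|T^n\|\leq C\lambda^n$, and $\mathrm{Id}-T$ is invertible. The implicit function theorem provides $Y$.

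Suppose that $f$ is close to $f_0$ and $\rho(f)=\rho$. The points $x_n(f)$ and $0_n^\pm(f)$ are obtained from $0$ by applying branches, or their inverses, in an order determined by $\rho$. For fixed $n$ they therefore tend to $x_n$ and $0_n^\pm$ as $f\to f_0$. Fix $p$ with $\sup Df_0^p<1/2$. The intervals of continuity of $f^p$ are close to those of $f_0^p$, and the same branches are composed on them. So $\sup Df^p<1/2$, and $f$ is contracting with uniform constants.

By Lemmas~\ref{lem:top} and~\ref{lem:cover} there is a conjugacy $h$ from $f_0$ to $f$, and $h|_K$ solves \eqref{eq:cont}. The intervals in Lemma~\ref{lem:cover} are arbitrarily short, their endpoints are among the $0_n^\pm$, and $h$ is monotone. It follows that $h|_K\to\iota$ uniformly as $f\to f_0$. After shrinking $W$, we get $h|_K=Y(f)$. Thus $f\in W$ and $\rho(f)=\rho$ imply $f\in\cT$ and $\Phi(f)=0$.

It remains to prove that $\Phi(f)=0$ implies $\rho(f)=\rho$. Put $y=Y(f)$, and shrink $W$ so that $\|y-\iota\|<|G|/2$. We claim that $y$ is strictly increasing. Let $z<z'$ be points of $K$. The interval $(z,z')$ contains some $G_n$. As long as the two points lie on the same side of $G$, the map $\sigma$ preserves their order and lowers the index of this gap by one. So there is a first $j\geq0$ for which $G\subset(\sigma^jz,\sigma^jz')$, and then $y(\sigma^jz)<y(\sigma^jz')$. By \eqref{eq:cont}, $y(z)$ and $y(z')$ are the images of these two numbers under the same $j$ increasing branches. This proves the claim.

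If $y(0)=0$, then \eqref{eq:cont} shows that $y$ sends the endpoints of $I_{f_0}$ to those of $I_f$. By the claim, $y(x_n)$ lies in the interior of $I_f$, on the same side of $0$ as $x_n$. The lifts of $f$ and $f_0$ therefore satisfy
\[
F^n(y(x_n))=\#\{1\leq i\leq n:x_i>0\}=F_0^n(x_n).
\]
Dividing by $n$ and letting $n\to\infty$ gives $\rho(f)=\rho$.
\end{proof}

From now on we shrink $W$ and increase $\lambda<1$ whenever this is needed to make estimates uniform.

\subsection{Extending the invariants}
For $f\in\cT\cap W$ and $y=Y(f)$, we have $\mu_f=y_*\mu$ and $0_n^\pm(f)=y(0_n^\pm)$. We use these identities to define the invariants for every pair $(f,y)$ near $(f_0,\iota)$. At the point $y(z)$ we always evaluate the branch which $f_0$ uses at $z$. Thus
\[
\chi(f,y)=\int\log Df(y(z))\,d\mu(z).
\]
To define $\tau$, $\kappa$ and $m_j$, we replace $0_n^\pm$ by $y(0_n^\pm)$ in the number $|G|=0_2^+-0_2^-$, in the sequences \eqref{eq:data}, and in the sequences $(D^if(0_n^\pm))_n$, $1\leq i\leq k$. We call these quantities the \emph{data}. We then apply \eqref{eq:prod}, \eqref{eq:chitau} and \eqref{eq:phi}, with $\Lambda_n^\pm=\prod_{i<n}Df(y(0_i^\pm))$.

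\begin{lemma}\label{lem:smooth}
If $r\geq2$, then $\chi$ is a $\cC^{r-1}$ function of $(f,y)$ near $(f_0,\iota)$. If $2\leq k\leq r-1$, then $\tau,\kappa,m_2,\dots,m_k$ are analytic functions of the data, and $\cC^{r-k}$ functions of $(f,y)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:comp} gives the first statement. It also shows that the data, with the sequences regarded as elements of $\ell^\infty$, are $\cC^{r-k}$ functions of $(f,y)$.

For $f_0$, the numbers $d_n$ and $Df_0(0_n^\pm)$ are bounded away from zero, and their partial products are $O(\lambda^n)$. Fix $\lambda_1\in(\lambda,1)$. On a small complex ball about the data of $f_0$, the products $d_1\cdots d_{n-1}$ and $\Lambda_n^\pm$ are uniformly $O(\lambda_1^n)$. The series for $\tau$, the product for $\kappa$ and the matrix products for $P^\pm$ then converge uniformly on this ball. Their limits are therefore holomorphic, and so are the $m_j$.
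\end{proof}

The same argument shows that $Q_j$ in \eqref{eq:mj} is analytic, as is the sequence $(c_{j,n}^\pm)_n$ with values in $\ell^1$. We now regard the invariants as functions on $W$ by substituting $y=Y(f)$. On $\cT\cap W$ they have their former values.

\subsection{The effect of a perturbation}
In the next lemma, each assertion is made for the values of $r$ for which the function has been defined on $W$.

\begin{lemma}\label{lem:est}
Let $f\in\cT\cap W$ and $f+\xi\in W$. Put $\zeta=\log(1+D\xi/Df)$, and let $\Delta$ denote the increment from $f$ to $f+\xi$. With uniform constants,
\begin{align}
\Delta\Phi&=\sum_{n\geq1}p_n\,\xi(x_n(f)),\qquad\text{where }p_1=1\text{ and }0<p_n\leq C\lambda^n,\label{eq:dPhi}\\
\Delta\chi&=\int\zeta\,d\mu_f+O(\|\xi\|_0),\label{eq:dchi}\\
\Delta\tau&=\sum_{n\geq1}n\int_{G_n(f)}D\zeta+O(\|\xi\|_1),\label{eq:dtau}\\
\Delta m_j&=\sum_\pm\sum_{n\geq0}c^\pm_{j,n}(f)\,D^j\xi(0_n^\pm(f))+O\Big(\|\xi\|_{j-1}+\int|D^2\xi|\Big).\label{eq:dm}
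\end{align}
\end{lemma}

\begin{proof}
Let $y=Y(f)$. Subtracting the equations \eqref{eq:cont} for $f+\xi$ and for $f$, we get
\[
\Delta Y(z)=a(z)\,\Delta Y(\sigma z)+\xi(y(\sigma z)),
\]
where $a(z)$ is a mean value of $D(f+\xi)_{\omega(z)}$. This weight is uniformly close to the weight of $T$. So it is positive, and its products along orbits of $\sigma$ decay exponentially. Iterating the identity gives \eqref{eq:dPhi}, together with $\|\Delta Y\|=O(\|\xi\|_0)$.

By Lemma~\ref{lem:smooth} the other invariants are Lipschitz in $(f,y)$. At the cost of an error $O(\|\xi\|_0)$, we may therefore compute their increments with $y$ fixed. Then \eqref{eq:dchi} is immediate.

With $y$ fixed, each $d_n$ changes by $O(\|\xi\|_1)$, so the product defining $|G_n|$ changes by $O(n\lambda^n\|\xi\|_1)$. Also $N(f+\xi)-Nf=D\zeta$, so $|G_n(f)|\,\Delta e_n=\int_{G_n(f)}D\zeta$. This gives \eqref{eq:dtau}.

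In the same way, \eqref{eq:data} and \eqref{eq:prod} give $\Delta\kappa=O(\|\xi\|_1+\int|D^2\xi|)$. In \eqref{eq:mj}, the term $\kappa^{j-1}Q_j$ and the $\ell^1$ sequence of coefficients are Lipschitz functions of $\kappa$ and of derivatives of order less than $j$. This gives \eqref{eq:dm}.
\end{proof}

Taking $f=f_0$, $\xi=tv$ and $t\to0$, we obtain the same formulas for the differentials at $f_0$, with $Dv/Df_0$ in place of $\zeta$. In particular,
\begin{equation}\label{eq:DPhi}
D\Phi(f_0)v=\sum_{n\geq1}Df_0^{n-1}(x_{n-1})\,v(x_n).
\end{equation}
This atomic measure plays the role that the automorphic measure of Douady and Yoccoz \cite{DY} plays for circle diffeomorphisms.

\section{Manifold structure of the conjugacy classes}\label{sec:man}

\subsection{The classes are $\cC^{r-k}$ manifolds}
We keep the setting of Section~\ref{sec:deriv}, and fix an integer $0\leq k\leq r-1$. Define a map $\Psi$ on $W$ by
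\[
\Psi=\begin{cases}\Phi&\text{if }k=0,\\(\Phi,\chi)&\text{if }k=1,\\(\Phi,\chi,\tau,m_2,\dots,m_k)&\text{if }k\geq2.\end{cases}
\]
It is $\cC^{r-k}$. By Proposition~\ref{prop:cont} and Theorem~\ref{thm:C}, the level set $\cM=\Psi^{-1}(\Psi(f_0))$ is the intersection of $W$ with the $\cC^k$ conjugacy class of $f_0$.

\begin{prop}\label{prop:indep}
The differentials at $f_0$ of the components of $\Psi$ are linearly independent. A linear combination of them which is bounded for the norm $\|\cdot\|_0$ is a multiple of $D\Phi$.
\end{prop}

\begin{proof}
For each component after $\Phi$, we give a family of vectors $v$ with $\|v\|_0\to0$. Along this family its differential has a non-zero limit, while the differentials of the earlier components tend to zero. Applied to the last component occurring in a linear combination, this proves the second statement. The first then follows, since $D\Phi\neq0$ by \eqref{eq:DPhi}.

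\emph{The component $\chi$.} Let $v(x)=\int_0^xB\,Df_0$, where $0\leq B\leq1$ is smooth and equals $1$ on $K$. Since $K$ has measure zero, we can let $\int B\to0$. Then $\|v\|_0\to0$, and $D\chi\,v\to1$ by \eqref{eq:dchi}.

\emph{The component $\tau$.} Let $v(x)=\frac1n\int_0^xB\,Df_0$, where $0\leq B\leq1$ is smooth, vanishes to the left of $G_n$, and equals $1$ to the right of $G_n$. Then $\|v\|_1=O(1/n)$, so $D\Phi\,v$ and $D\chi\,v$ tend to zero as $n\to\infty$. By \eqref{eq:dtau}, $D\tau\,v\to1$.

\emph{The component $m_j$.} Let $v_L=0$ and $v_R(x)=\delta^jB(x/\delta)$, where $B$ is smooth, equals $x^j/j!$ near $0$, and vanishes for $x\geq1$. As $\delta\to0$, both $\|v\|_{j-1}$ and $\int|D^2v|$ tend to zero, and $\|v\|_j$ stays bounded. So $D\Phi\,v$, $D\chi\,v$ and $Dm_i\,v$ for $i<j$ tend to zero. The function $D(Dv/Df_0)$ is bounded and supported in $[0,\delta]$, and $\sum n|G_n|<\infty$. Hence $D\tau\,v\to0$ by dominated convergence. Finally, $0_n^\pm\neq0$ for $n\geq1$, so dominated convergence in \eqref{eq:dm} gives $Dm_j\,v\to c_{j,0}^+\neq0$.
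\end{proof}

By the implicit function theorem, $\cM$ is a $\cC^{r-k}$ submanifold near $f_0$. Its codimension is the number of components of $\Psi$.

\subsection{The regularity is optimal}

\begin{prop}\label{prop:sharp}
If $s>r-k$, then $\cM$ is not a $\cC^s$ submanifold near $f_0$.
\end{prop}

\begin{proof}
Suppose that it is. Let $E$ be a complement of its tangent space at $f_0$. Writing $\cM$ as a graph, we find a $\cC^s$ map $\pi$ from a neighbourhood of $f_0$ to $E$ such that $f+\pi(f)\in\cM$ for all $f$, and $\pi=0$ on $\cM$.

\emph{Step 1: a moving point.} For $f\in\cM$, put $z(f)=x_1(f)$ if $k\leq1$, and $z(f)=0_2^-(f)$ if $k\geq2$. The derivative of $z$ at $f_0$ in a direction $v$ is, respectively,
\[
-v(x_1)/Df_0(x_1)\qquad\text{or}\qquad v(b)+Df_0(b)v(0).
\]
This is a non-zero measure with finite support, so it is not a multiple of \eqref{eq:DPhi}. By Proposition~\ref{prop:indep}, it does not vanish on $\ker D\Psi$. Hence there is a $\cC^s$ curve $f_t$ in $\cM$ through $f_0$ along which $z(f_t)$ has non-zero derivative at $t=0$.

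\emph{Step 2: an upper bound.} We claim that there are $\varepsilon,t_0,C>0$ such that
\begin{equation}\label{eq:upper}
|\Psi(f_t+\xi)-\Psi(f_t)|\leq C|t|^s\qquad\text{for }|t|\leq t_0,
\end{equation}
whenever $\|\xi\|_r\leq\varepsilon$ and the support of $\xi$ is disjoint from $K$.

For $t$ in a neighbourhood of $0$ which depends on $\xi$, the mappings $f_t+\xi$ and $f_t$ agree near $K(f_t)$. Then $Y(f_t+\xi)=Y(f_t)$, so $f_t+\xi$ belongs to $\cT$ and has the same gaps and the same measure as $f_t$. By \eqref{eq:chitau}, \eqref{eq:kappa} and \eqref{eq:phi}, the invariants involve only these objects and derivatives at points of the Cantor set. Here we use that $\int_{G_n}Nf$ is the increment of $\log Df$ across $G_n$. So $f_t+\xi\in\cM$.

Thus the function $t\mapsto\pi(f_t+\xi)$ vanishes near $t=0$. Its $\cC^s$ norm on $[-t_0,t_0]$ is bounded independently of $\xi$, so by Taylor's formula it is $O(|t|^s)$. Since $\Psi$ is Lipschitz and constant on $\cM$, we obtain \eqref{eq:upper}.

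\emph{Step 3: the scale.} Let $q$ be a large denominator and put $\delta=\lambda^{q/2}$, so that $q=O(\log(1/\delta))$. By Lemma~\ref{lem:cover}, each $K(f_t)$ is covered by $q$ intervals of total length $O(\delta^2)$. Consider $2q+1$ adjacent intervals of length $4\delta$ starting at $z(f_0)$. Each covering interval of $K$ meets at most two of them, so one of them, say $J=[a-2\delta,a+2\delta]$, is disjoint from $K$.

By Step 1 there is $t=O(q\delta)$ with $z(f_t)=a$. For every $\xi$ supported in $J$ with $\|\xi\|_r\leq\varepsilon$, the increment from $f_t$ to $f_t+\xi$ then satisfies
\begin{equation}\label{eq:upper2}
|\Delta\Psi|=O(q^s\delta^s).
\end{equation}

\emph{Step 4: a lower bound.} We choose $\xi$ so that \eqref{eq:upper2} fails as $q\to\infty$. Below, $c>0$ is a constant independent of $q$, small enough that $\|\xi\|_r\leq\varepsilon$.

If $k=0$, let $\xi(x)=c\,\delta^rB((x-a)/\delta)$, where $B\geq0$ is smooth, supported in $[-1,1]$, and $B(0)=1$. By \eqref{eq:dPhi}, $\Delta\Phi\geq\xi(a)=c\,\delta^r$. This contradicts \eqref{eq:upper2}, since $s>r$.

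If $k\geq2$, use the same formula for $\xi$, now with $D^kB(0)=1$. In \eqref{eq:dm} for $m_k$, the point $0_2^-(f_t)=a$ contributes $c\,c_{k,2}^-(f_t)\,\delta^{r-k}$, and $c_{k,2}^-(f_t)$ is bounded away from zero. Any other fixed point of the list $0_n^\pm(f_t)$ lies outside $J$ when $q$ is large, because $t\to0$ and $J$ shrinks to $0_2^-$. As $c_{k,n}^\pm=O(\lambda^n)$, the other terms add up to $o(\delta^{r-k})$. The error term is $O(\delta^{r-k+1})$. So $|\Delta m_k|$ is comparable to $\delta^{r-k}$, which contradicts \eqref{eq:upper2}.

If $k=1$, observe that for large $q$ the set $[a+\delta,a+2\delta]\setminus K(f_t)$ contains an interval $[a'-\delta',a'+\delta']$ with $\delta'=\delta/(4q)$. Let $S$ be a smooth non-decreasing function with $S=0$ on $(-\infty,-1]$, $S=1$ on $[1,\infty)$, and $DS(0)>0$. Put
\[
\xi(x)=c\Big(\frac\delta q\Big)^r\Big[S\Big(\frac{x-a}{\delta}\Big)-S\Big(\frac{x-a'}{\delta'}\Big)\Big].
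\]
This function is supported in $J$, and $D\xi\geq0$ on $K(f_t)$. The covering interval of $K(f_t)$ which contains $a$ has length $O(\delta^2)$ and $\mu_{f_t}$-measure at least $1/(2q)$. On it, $D\xi$ is comparable to $q^{-r}\delta^{r-1}$. By \eqref{eq:dchi},
\[
\Delta\chi\geq c'q^{-r-1}\delta^{r-1}-O(\delta^r)
\]
for some $c'>0$. This contradicts \eqref{eq:upper2}, since $s>r-1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}(1)]
Every mapping $f_0$ in the class under consideration is contracting. This follows from Proposition~\ref{prop:contr} in the first theorem, and from dissipativity in the second. Apply Propositions~\ref{prop:indep} and~\ref{prop:sharp} at each such $f_0$.
\end{proof}

\begin{remark}\label{rem:fol}
Since $\Psi$ is a submersion, the $\cC^k$ classes foliate the topological class. Likewise, for $r\geq3$, the $\cC^{1+\gamma}$ classes are the fibres of the $\cC^{r-2}$ submersion $(\chi,\tau):\cT\to\mathbb R^2$. The proof of necessity in Theorem~\ref{thm:C}(3) used the conjugacy equation only on $K$. So these fibres are also the classes of $\cC^{1+\gamma}$ conjugacy on the attractor, which are the rigidity classes of \cite{MPW}.
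\end{remark}

\subsection{Non-dissipative mappings of low regularity}
The last proof adapts the classical construction of Denjoy counterexamples; see \cite[Chapter X]{He}.

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
Let $\rho=\rho(f)$, and let $\cT$ be the topological class of $f$ in $\cG^r$. We first construct mappings $g_N\notin\cT$ with rotation number $\rho$ which converge to a mapping $g_\infty\in\cT$.

Fix $\gamma\in(r-1,1)$, a real number $z\notin\mathbb Z+\rho\mathbb Z$, and a large integer $N_0$. For $N\geq N_0$, place on $(0,1)$ the masses
\[
(n+N_0)^{-1/\gamma}\ \text{ at }\{n\rho\},\ n\geq1,\qquad\quad
(|n|+N)^{-1/\gamma}\ \text{ at }\{z+n\rho\},\ n\in\mathbb Z.
\]
For $N=\infty$ omit the second family. Normalize to get a probability measure $\nu$; the normalizing constants converge as $N\to\infty$. Put $b=\nu((1-\rho,1))$, and associate to each atom $t$ the interval
\[
J_t=\big(b-1+\nu((0,t)),\ b-1+\nu((0,t])\big).
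\]
These intervals have full measure in $[b-1,b]$, and $J_t$ lies to the left or right of $0$ according as $t<1-\rho$ or $t>1-\rho$.

Write $t'=\{t+\rho\}$ and $\epsilon_t=|J_{t'}|/|J_t|-1$. If $N_0$ is large, then $|\epsilon_t|\leq1/2$. Moreover $|\epsilon_t|\leq C|J_t|^\gamma$, with $C$ independent of $N$. Define $u$ on $[-1,1]$ by $u(0)=0$ and
\[
Du=1+6\epsilon_t\,X(1-X)\ \text{ on }J_t,\qquad Du=1\ \text{ elsewhere},
\]
where $X:J_t\to(0,1)$ is the increasing affine coordinate. Then $Du\geq1/4$, and $Du$ is $\gamma$-H\"older uniformly in $N$. Let $g_N$ be given by $b$ and the two restrictions of $u$.

We have $|u(J_t)|=|J_{t'}|$, and $\rho$ is the only atom which is not of the form $t'$. Adding up lengths, we see that $g_N(J_t)=J_{t'}$ and that $g_N$ is a gap mapping with gap $J_\rho$. The monotone map which collapses each $J_t$ to $t$ satisfies \eqref{eq:semi}, so $\rho(g_N)=\rho$. The images of the gap are dense exactly when $N=\infty$. By Lemma~\ref{lem:top}, $g_\infty\in\cT$, and $g_N\notin\cT$ for finite $N$.

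As $N\to\infty$, the number $b$ converges, and the bumps of $Du$ in the second family have height $O(1/N)$. Each bump in the first family converges uniformly, and the $n$-th one has height $O(1/n)$. So $Du$ converges uniformly. Together with the uniform H\"older bound, this gives $g_N\to g_\infty$ in $\cG^r$.

Now suppose that $\cT$ is a $\cC^1$ submanifold of codimension one near $g_\infty$. The strictly positive tangent vectors form an open set, so one of them, $v$, is transverse to $\cT$ at $g_\infty$. For large $N$ there is then $t_N$ with $g_N+t_Nv\in\cT$, and $t_N\neq0$. We thus have two gap mappings $g$ and $\tilde g$ with rotation number $\rho$, one of them in $\cT$, whose branches satisfy $\tilde g\geq g+c$ for some $c>0$.

For $n\geq1$, the points $x_n(g)$ and $x_n(\tilde g)$ lie on the same side of $0$. If $x_{n-1}(\tilde g)\leq x_{n-1}(g)$, then
\[
g(x_n(\tilde g))\leq x_{n-1}(\tilde g)-c\leq g(x_n(g))-c.
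\]
By induction, $x_n(\tilde g)\leq x_n(g)-c'$ for all $n\geq1$, where $c'=c/\max Dg$. So the positive points $x_n(g)$ are at least $c'$, and the negative points $x_n(\tilde g)$ are at most $-c'$. Neither backward orbit accumulates on $0$ from both sides. This contradicts Lemma~\ref{lem:top} for whichever of the two mappings lies in $\cT$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch} T. M. Cherry, \emph{Analytic quasi-periodic curves of discontinuous type on a torus}, Proc. London Math. Soc. (2) \textbf{44} (1938), 175--215.

\bibitem{CG} T. Clark and M. Gouveia, \emph{Hyperbolicity of renormalization for dissipative gap mappings}, arXiv:1907.07630.

\bibitem{Co} M. Cobo, \emph{Piece-wise affine maps conjugate to interval exchanges}, Ergodic Theory Dynam. Systems \textbf{22} (2002), 375--407.

\bibitem{CS} K. Cunha and D. Smania, \emph{Rigidity for piecewise smooth homeomorphisms on the circle}, arXiv:1201.1401.

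\bibitem{DY} R. Douady and J.-C. Yoccoz, \emph{Nombre de rotation des diff\'eomorphismes du cercle et mesures automorphes}, Regul. Chaotic Dyn. \textbf{4} (1999), no. 4.

\bibitem{dFdMP} E. de Faria, W. de Melo and A. Pinto, \emph{Global hyperbolicity of renormalization for $C^r$ unimodal mappings}, Ann. of Math. (2) \textbf{164} (2006), 731--824.

\bibitem{GC} M. Gouveia and E. Colli, \emph{The lamination of infinitely renormalizable dissipative gap maps: analyticity, holonomies and conjugacies}, Qual. Theory Dyn. Syst. \textbf{11} (2012), 231--275.

\bibitem{GW} J. Guckenheimer and R. F. Williams, \emph{Structural stability of Lorenz attractors}, Publ. Math. IH\'ES \textbf{50} (1979), 59--72.

\bibitem{He} M. R. Herman, \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES \textbf{49} (1979), 5--233.

\bibitem{Ir} M. C. Irwin, \emph{On the smoothness of the composition map}, Quart. J. Math. Oxford (2) \textbf{23} (1972), 113--133.

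\bibitem{LMM} R. de la Llave, J. M. Marco and R. Moriy\'on, \emph{Canonical perturbation theory of Anosov systems and regularity results for the Livsic cohomology equation}, Ann. of Math. (2) \textbf{123} (1986), 537--611.

\bibitem{MMY} S. Marmi, P. Moussa and J.-C. Yoccoz, \emph{Linearization of generalized interval exchange maps}, Ann. of Math. (2) \textbf{176} (2012), 1583--1646.

\bibitem{MP} M. Martens and L. Palmisano, \emph{Invariant manifolds for non-differentiable operators}, arXiv:1704.06328.

\bibitem{MPW} M. Martens, L. Palmisano and B. Winckler, \emph{The rigidity conjecture}, arXiv:1612.08939.

\bibitem{RT} F. Rhodes and C. L. Thompson, \emph{Rotation numbers for monotone functions on the circle}, J. London Math. Soc. (2) \textbf{34} (1986), 360--368.

\bibitem{Ve} J. J. P. Veerman, \emph{Irrational rotation numbers}, Nonlinearity \textbf{2} (1989), 419--428.

\end{thebibliography}

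\end{document}
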